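\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A direct embedding of warped cones over profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sawicki's theorem that a coarsely embeddable box space of a non-amenable group gives rise to a warped cone which embeds coarsely into a Hilbert space and fails property~A. The whole cone is embedded by one formula, which works for coarse and quasi-isometric embeddings alike. Neither a computation of the warped metric nor a separate treatment of the sections of the cone is needed.

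In the appendix we show that the decay condition imposed on the metric of the completion can be dropped from this theorem.
\end{abstract}

%---------------------------------------------------------

\section*{Introduction}

\subsection*{Warped cones}
Suppose that a finitely generated group $\Gamma$ acts on a compact metric space $Y$. Roe's warped cone $\cO_\Gamma Y$ \cite{cones} is obtained from the open cone over $Y$ by adding a shortcut of length one from every point to its image under every generator. We are concerned with the case when $Y$ is the inverse limit of a chain of finite quotients $G_n$ of $\Gamma$. The cone is then a companion of the box space $\bigsqcup_n G_n$.

\subsection*{Embeddability without property A}
Yu's property~A \cite{Yu} is sufficient for the existence of a coarse embedding into a Hilbert space. Nowak \cite{Nowak} showed that it is not necessary, and Arzhantseva, Guentner, and \v{S}pakula \cite{AGS} showed this with a box space of a free group. Sawicki \cite{Sawicki} carried the phenomenon over to warped cones. For a suitable metric on $Y=\varprojlim G_n$, he proved that $\cO_\Gamma Y$ embeds exactly when the box space does. For chains with trivial intersection he also proved that it has property~A exactly when $\Gamma$ is amenable. Later work concerns the dependence on the metric \cite{piecewise} and fibred embeddings \cite{SW,WW}; we know of no other proof of the embedding theorem.

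The embedding in \cite{Sawicki} is built in stages. First come two formulas for the warped metric (Lemma~1.6 and Proposition~2.1 there). Each section $\{t\}\times Y$ is then compared with a sum of two pseudometrics. These are embedded separately, one of them after a truncation, and the results are recombined. Finally, the embeddings of dyadic sections are interpolated (Lemma~4.1 there), with the help of a result of \cite{CTV} controlling their growth.

\subsection*{Results}
We reprove Theorems 7.5, 7.3, and 7.8 of \cite{Sawicki}. They appear below as Theorems \ref{T:main}, \ref{T:A}, and \ref{T:summary}. Given uniform embeddings $\phi_n$ of the groups $G_n$, our embedding of the cone is
\[
\Phi(t,y)=t\oplus\bigoplus_{n} F\big(w_n(t),\phi_n(y_n)\big).
\]
Here $w_n$ are tent functions, at most three of which are non-zero at any $t$, and $F(w,\cdot)$ truncates the Hilbert metric at $w$. The point is that $F$ can be made Lipschitz in $w$ and zero for $w=0$ (Lemma~\ref{L:truncation}). The same map then truncates, switches the quotients on and off, and joins the sections. About the warped metric we only use inequalities that are read off from its definition (Lemma~\ref{L:metric}). These also give the statement about property~A by counting in finite groups. In the appendix we extend Theorem~\ref{T:summary} to arbitrary coefficients in the metric on $Y$.

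Several ingredients are borrowed. Truncation at a \emph{fixed} value by Schoenberg's Gaussian kernel \cite{Schoenberg} is used in \cite{MN} and \cite{Sawicki}. Mixtures of Gaussian kernels with a varying length scale are familiar in statistics, see \cite{PS}, and gluing by cut-off functions is standard, see \cite{DG}. Lemma~\ref{L:metric} is a variant of the estimates for sections in the proof of \cite[Theorem~7.5]{Sawicki}, and the easy implication of Theorem~\ref{T:main} is proved as it is there. The averaging arguments for amenability and the Haagerup property adapt those of Guentner and Roe for box spaces \cite[Propositions 11.39 and 11.26]{Roe}.

%---------------------------------------------------------

\section{The warped metric over a completion}\label{S:metric}

Fix a group $\Gamma$ with a finite symmetric generating set $S$ and word length $|\cdot|$, and a chain $\Gamma=\Gamma_0\geq\Gamma_1\geq\Gamma_2\geq\cdots$ of normal subgroups of finite index. We equip $G_n=\Gamma/\Gamma_n$ with the metric
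\[
\delta_n(g,h)=\min\{|\gamma| : \gamma g=h\}
\]
and put $D_n=\diam G_n$. The sequence $(D_n)$ is nondecreasing and $D_0=0$.

Let $Y=\varprojlim G_n$, with $\Gamma$ acting by left multiplication. We write points of $Y$ as $y=(y_n)$ and abbreviate $\delta_n(y_n,y_n')$ to $\delta_n(y,y')$. A sequence $(a_n)_{n\geq1}$ of positive numbers tending to zero defines a metric on $Y$ by
\[
d_Y(y,y')=\max\{a_n : y_n\neq y_n'\}\qquad\text{for } y\neq y'.
\]
As in \cite{Sawicki}, it is required that $\diam Y\leq 2$.

\begin{defi}
On the set $[1,\infty)\times Y$ consider the action $\gamma(t,y)=(t,\gamma y)$ and the metric
\[
d\big((t,y),(t',y')\big)=|t-t'|+\min(t,t')\,d_Y(y,y').
\]
The \emph{warped cone} $\cO_\Gamma Y$ is this set with the greatest metric $d_\Gamma$ such that $d_\Gamma\leq d$ and $d_\Gamma(x,sx)\leq1$ for all points $x$ and all $s\in S$.
\end{defi}

Replacing $a_n$ by $\min(2,\max_{k\geq n}a_k)$ does not change $d_Y$. Halving $d_Y$ changes $d$, and hence $d_\Gamma$, by a factor of at most two. We may and do assume, therefore, that
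\[
1\geq a_1\geq a_2\geq\cdots.
\]

The next lemma contains all that we need to know about $d_\Gamma$.

\begin{lem}\label{L:metric}
For all $x=(t,y)$ and $x'=(t',y')$ we have $d_\Gamma(x,x')\geq|t-t'|$ and
\begin{align}
d_\Gamma(x,x')&\leq |t-t'|+\delta_n(y,y')+ta_{n+1} &&(n\geq0),\label{E:upper}\\
d_\Gamma(x,x')&\geq \min\big(ta_n,\ \delta_n(y,y')\big) &&(n\geq1).\label{E:lower}
\end{align}
\end{lem}

\begin{proof}
Choose $\gamma$ of length $\delta_n(y,y')$ with $\gamma y_n=y_n'$. Then $d_\Gamma(x,\gamma x)\leq|\gamma|$ and $d(\gamma x,x')\leq|t-t'|+ta_{n+1}$, which gives \eqref{E:upper}.

Let $f$ be a real function on the cone which is $1$-Lipschitz for $d$ and changes by at most $1$ under each generator. The maximum of $d_\Gamma$ and $|f(\cdot)-f(\cdot)|$ is a metric obeying the conditions that define $d_\Gamma$, so $f$ is $1$-Lipschitz for $d_\Gamma$. It remains to apply this to $f(r,z)=r$ and to
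\[
f(r,z)=\min\big(ra_n,\ \delta_n(z,y')\big).
\]
The latter function qualifies. It is $1$-Lipschitz in $r$ and changes by at most $1$ under a generator. Replacing $z$ by $z'$ changes it only if $z_n\neq z_n'$, and then by at most $ra_n\leq r\,d_Y(z,z')$.
\end{proof}

%---------------------------------------------------------

\section{Truncation at a variable value}\label{S:truncation}

All Hilbert spaces are real and all direct sums are orthogonal.

\begin{lem}\label{L:truncation}
For every Hilbert space $\cH$ there are a Hilbert space $\cK$ and a map $F\colon[0,\infty)\times\cH\to\cK$ such that $F(0,\cdot)=0$ and
\[
\tfrac12 m^2\leq\|F(w,v)-F(w',v')\|^2\leq 2m^2+2(w-w')^2,
\]
where $m=\min\big(\max(w,w'),\ \|v-v'\|\big)$.
\end{lem}

\begin{proof}
The Gaussian map $u(v)=e^{-\|v\|^2}\bigoplus_{k\geq0}\sqrt{2^k/k!}\;v^{\otimes k}$, with values in $\cH'=\bigoplus_k\cH^{\otimes k}$, satisfies $\langle u(v),u(v')\rangle=e^{-\|v-v'\|^2}$. In particular, it is continuous. Define $F(w,v)\in\cK=L^2((0,\infty);\cH')$ to be the function
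\[
r\mapsto\sqrt2\,w^2e^{-rw^2}\,u(\sqrt r\,v).
\]
Put $T=w^2+w'^2$ and $b=\|v-v'\|$. We may assume that $T>0$. Then
\[
\langle F(w,v),F(w',v')\rangle=2w^2w'^2\int_0^\infty e^{-r(T+b^2)}\,dr=\frac{2w^2w'^2}{T+b^2}.
\]
Hence $\|F(w,v)\|=w$ and
\[
\|F(w,v)-F(w',v')\|^2=T-\frac{4w^2w'^2}{T+b^2}=\frac{(w^2-w'^2)^2}{T+b^2}+\frac{Tb^2}{T+b^2}.
\]
The first term on the right is at most $2(w-w')^2$, because $(w+w')^2\leq2T$. The second lies between $\frac12\min(T,b^2)$ and $\min(T,b^2)$, and $m^2\leq\min(T,b^2)\leq2m^2$.
\end{proof}

%---------------------------------------------------------

\section{Coarse embeddability}\label{S:embedding}

A map $f$ from a metric space to a Hilbert space is a \emph{coarse embedding} if
\[
\rho_-(d(x,x'))\leq\|f(x)-f(x')\|\leq\rho_+(d(x,x'))
\]
for some nondecreasing unbounded functions $\rho_\pm\colon[0,\infty)\to\R$. It is a \emph{quasi-isometric embedding} if they can be taken affine. As in the proof of \cite[Theorem~7.5]{Sawicki}, the box space $\bigsqcup_nG_n$ is said to embed, in either sense, if all the $G_n$ embed with the same $\rho_\pm$. For coarse embeddings this is equivalent to embeddability of the coarse disjoint union, since the images can be placed far apart along an extra axis.

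The following is Convention~7.4 of \cite{Sawicki}, with equality allowed. It is unaffected by our normalisation of $(a_n)$.

\begin{conv}\label{conv}
In this section we assume that $D_na_{n+1}\leq a_n$ for all $n\geq1$.
\end{conv}

In terms of the heights $t_n=1/a_n$, we thus have $1\leq t_1\leq t_2\leq\cdots$ and $t_{n+1}\geq D_nt_n$.

\begin{thm}\label{T:main}
Under Convention~\ref{conv}, these two statements are equivalent:
\begin{enumerate}[label={\roman*)},ref={\roman*}]
\item\label{main:box} the box space $\bigsqcup_nG_n$ has a coarse (respectively, quasi-isometric) embedding into a Hilbert space;
\item\label{main:cone} the cone $\cO_\Gamma Y$ has a coarse (respectively, quasi-isometric) embedding into a Hilbert space.
\end{enumerate}
If they hold and $\bigcap_n\Gamma_n=\{1\}$, then $\Gamma$ has the Haagerup property.
\end{thm}

\begin{proof}
\emph{Implication \eqref{main:box}$\implies$\eqref{main:cone}.} As $\delta_n$ is a graph metric, the given embeddings $\phi_n\colon G_n\to\cH$ are $\rho_+(1)$-Lipschitz. After rescaling,
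\begin{equation}\label{E:phi}
\rho(\delta_n(g,h))\leq\|\phi_n(g)-\phi_n(h)\|\leq\delta_n(g,h),
\end{equation}
where $\rho$ is nondecreasing and unbounded, and affine in the quasi-isometric case. For $n\geq1$ put
\[
w_n(t)=\max\big(0,\ \min(ta_n-1,\ t_{n+3}-t)\big).
\]
This function is $1$-Lipschitz, satisfies $w_n(t)\leq ta_n$, and vanishes outside $(t_n,t_{n+3})$. So for each $t$ at most three of the numbers $w_n(t)$ are non-zero. With $F$ from Lemma~\ref{L:truncation}, define
\[
\Phi(t,y)=t\oplus\bigoplus_{n\geq1}F\big(w_n(t),\phi_n(y_n)\big)\in\R\oplus\bigoplus_{n\geq1}\cK.
\]
Fix $x=(t,y)$ and $x'=(t',y')$, and let $\Delta=d_\Gamma(x,x')$. The implication will follow from the inequalities
\begin{equation}\label{E:goal}
\tfrac12\min\big(\Delta/3-1,\ \rho(\Delta/3)\big)\leq\|\Phi(x)-\Phi(x')\|\leq5\Delta.
\end{equation}
Let $m_n$ denote the number $m$ of Lemma~\ref{L:truncation} for the $n$-th summand.

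We begin with the upper bound. Lemma~\ref{L:metric} gives
\[
m_n\leq\min\big(\max(t,t')\,a_n,\ \delta_n(y,y')\big)\leq\Delta,
\qquad
|w_n(t)-w_n(t')|\leq|t-t'|\leq\Delta.
\]
At most six indices $n$ contribute, so $\|\Phi(x)-\Phi(x')\|^2\leq\Delta^2+6\cdot4\Delta^2=25\Delta^2$.

For the lower bound, put $r=\Delta/3$. We may assume that $r>1$ and, thanks to the first coordinate of $\Phi$, that $|t-t'|\leq r$. Let $n\geq0$ be the least index with $ta_{n+1}\leq r$. By \eqref{E:upper},
\[
\delta_n(y,y')\geq r.
\]
In particular $n\geq1$, so $ta_n>r$ by minimality. Also $D_{n+2}\geq D_{n+1}\geq r$, so Convention~\ref{conv} gives $t_{n+3}\geq r^2t_{n+1}\geq rt$, whence $t_{n+3}-t\geq r-1$. Thus $w_n(t)\geq r-1$, and therefore $m_n\geq\min(r-1,\rho(r))$. The $n$-th summand alone now yields the lower bound in \eqref{E:goal}.

\emph{Implication \eqref{main:cone}$\implies$\eqref{main:box}.} At the height $t=t_{n+1}$ we have $ta_n\geq D_n$ and $ta_{n+1}=1$, so Lemma~\ref{L:metric} gives
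\[
\delta_n(y,y')\leq d_\Gamma\big((t,y),(t,y')\big)\leq\delta_n(y,y')+1.
\]
Lift $G_n$ to $\{t\}\times Y$ in any way and compose with the embedding of the cone.

\emph{The Haagerup property.} With $\phi_n$ as in \eqref{E:phi}, let $\psi_n(\gamma)$ be the mean of $\|\phi_n(\gamma g)-\phi_n(g)\|^2$ over $g\in G_n$. Then $\psi_n(\gamma^{-1}\eta)$ is the mean of $\|\phi_n(\gamma^{-1}g)-\phi_n(\eta^{-1}g)\|^2$, so $\psi_n$ is of negative type on $\Gamma$. For fixed $\gamma$ and large $n$ we have $\delta_n(g,\gamma g)=|\gamma|$ for all $g$, so $\rho(|\gamma|)\leq\psi_n(\gamma)^{1/2}\leq|\gamma|$. A subsequence of $(\psi_n)$ therefore converges pointwise to a proper function of negative type.
\end{proof}

%---------------------------------------------------------

\section{Property A}\label{S:A}

\begin{defi}[\cite{Yu}]
A metric space $X$ has \emph{property A} if for all $R,\eps>0$ there are $L>0$ and finite non-empty sets $A_x\subseteq B(x,L)\times\N$, for $x\in X$, such that $|A_x\triangle A_{x'}|<\eps|A_x\cap A_{x'}|$ whenever $d(x,x')<R$.
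\end{defi}

The next theorem does not need Convention~\ref{conv}. Only its ``only if'' part is used in Theorem~\ref{T:summary}.

\begin{thm}\label{T:A}
Suppose that $\bigcap_n\Gamma_n=\{1\}$. Then $\cO_\Gamma Y$ has property~A if and only if $\Gamma$ is amenable.
\end{thm}

\begin{proof}
\emph{``Only if'' part.} Take $L$ and $A_x$ for $R=3$ and a given $\eps$. Choose $n\geq1$ such that $\Gamma\to G_n$ is injective on the ball $B(1,L+1)$. Then choose $t\geq1$ with $ta_n>L$, and $k\geq n$ with $ta_{k+1}\leq1$. For $g\in G_k$ let $\bar g$ be its image in $G_n$, and pick a point $x_g=(t,y)$ with $y_k=g$. Let $\nu_g$ be the image of the uniform probability measure on $A_{x_g}$ under the map $((t',y'),i)\mapsto y_n'$.

By \eqref{E:lower}, the support of $\nu_g$ lies within distance $L$ of $\bar g$. By \eqref{E:upper}, we have $d_\Gamma(x_g,x_{sg})\leq2$ for $s\in S$, so $\|\nu_g-\nu_{sg}\|_1\leq2\eps$. Consequently, the probability measure
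\[
\mu(h)=\frac1{|G_k|}\sum_{g\in G_k}\nu_g(h^{-1}\bar g)\qquad(h\in G_n)
\]
is supported on the image of $B(1,L)$, and the substitution $g\mapsto sg$ shows that $\|\mu(s\,\cdot)-\mu\|_1\leq2\eps$. By the choice of $n$, the lift of $\mu$ to $B(1,L)\subseteq\Gamma$ satisfies the same inequality. This is Reiter's condition for amenability.

\emph{``If'' part.} Let $R\geq1$ and $0<\eps<1/3$. Choose an integer $M\geq(R+1)/\eps$ and a finite non-empty set $E\subseteq\Gamma$ with $|E\eta\triangle E|\leq\eps|E|$ for all $|\eta|\leq R$. For $j\in\Z$ let $n(j)\geq0$ be the least index with $ja_{n(j)+1}\leq R$; note that $n(j)=0$ for $j\leq1$. Choose a map $p_j\colon Y\to\{\max(j,1)\}\times Y$ which depends only on the coordinate $y_{n(j)}$ and preserves it. For $x=(t,y)$ put
\[
f_x=\sum_{j\in\Z\cap(t-M,t]}\ \sum_{\gamma\in E}\mathbf 1_{\{p_j(\gamma y)\}},
\qquad
A_x=\{(z,i) : 1\leq i\leq f_x(z)\}.
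\]
Then $|A_x|=M|E|$. By \eqref{E:upper}, each point $p_j(\gamma y)$ in the sum lies within distance $M+|\gamma|+R$ of $x$.

Let $x'=(t',y')$ satisfy $d_\Gamma(x,x')<R$. At most $2(R+1)$ values of $j$ occur in only one of $f_x$ and $f_{x'}$. If $j$ occurs in both, then $n(j)=0$ or $ta_{n(j)}>R$, so $\delta_{n(j)}(y,y')\leq R$ by \eqref{E:lower}. Hence there is $\eta$ with $|\eta|\leq R$ such that $p_j(\gamma y')=p_j(\gamma\eta y)$ for all $\gamma$. It follows that
\[
|A_x\triangle A_{x'}|=\|f_x-f_{x'}\|_1\leq2(R+1)|E|+M\eps|E|\leq3\eps|A_x|.
\]
So $|A_x\triangle A_{x'}|/|A_x\cap A_{x'}|\leq3\eps/(1-3\eps)$, which can be made arbitrarily small.
\end{proof}

Theorem~7.3 of \cite{Sawicki} lists two more equivalent conditions. One is property~A of the cone over the full profinite completion, which is the case when $\Gamma_n$ is the intersection of all subgroups of index at most $n$. The other is property~A of the box space, whose equivalence with amenability is Guentner's theorem \cite[Proposition~11.39]{Roe}.

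Theorems \ref{T:main} and \ref{T:A} combine to give the main result.

\begin{thm}\label{T:summary}
Suppose that $\Gamma$ is not amenable, that $\bigcap_n\Gamma_n=\{1\}$, and that the box space $\bigsqcup_nG_n$ embeds coarsely into a Hilbert space. Metrise $Y$ according to Convention~\ref{conv}. Then $\cO_\Gamma Y$ is coarsely embeddable into a Hilbert space and fails property~A. \qed
\end{thm}

Chains satisfying these hypotheses exist in non-abelian free groups of finite rank by \cite{AGS,Khukhro}.

%---------------------------------------------------------

\appendix
\section{Arbitrary coefficients}\label{appendix}

The same construction, applied one scale at a time, removes the decay condition from Theorem~\ref{T:summary}. Nothing above depends on this. The scales are added up in the usual way, as in \cite{Yu}.

\begin{prop}
If $\bigsqcup_nG_n$ embeds coarsely into a Hilbert space, then so does $\cO_\Gamma Y$, for every choice of $(a_n)$. Hence Theorem~\ref{T:summary} holds without Convention~\ref{conv}.
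\end{prop}

\begin{proof}
Take $\phi_n$ as in \eqref{E:phi}, with $\phi_0=0$. For integers $j\geq-1$ let $n(j)\geq0$ be the least index with $ja_{n(j)+1}\leq1$. For $k\geq1$ put
\begin{gather*}
w_{k,j}(t)=\max\big(0,\ \min(k,\ t-jk,\ (j+3)k-t)\big),\\
\Phi_k(t,y)=t\oplus\bigoplus_{j\geq-1}F\big(w_{k,j}(t),\phi_{n(j)}(y_{n(j)})\big).
\end{gather*}
For fixed $k$ the weights are $1$-Lipschitz, and at most three of them are non-zero at any $t$. If $n(j)\geq1$ and $w_{k,j}(t)>0$, then $ta_{n(j)}>jka_{n(j)}>k\geq w_{k,j}(t)$. If $n(j)=0$, the number $m$ of Lemma~\ref{L:truncation} vanishes. So the proof of the upper bound in \eqref{E:goal} shows that $\Phi_k$ is $5$-Lipschitz.

Let $x=(t,y)$ and $x'=(t',y')$ satisfy $d_\Gamma(x,x')\geq5k$, and choose $j$ with $(j+1)k\leq t\leq(j+2)k$. Then $w_{k,j}(t)=k$ and $ta_{n(j)+1}\leq3k$. By \eqref{E:upper}, either $|t-t'|\geq k$ or $\delta_{n(j)}(y,y')\geq k$. In both cases
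\[
\|\Phi_k(x)-\Phi_k(x')\|\geq\tfrac12\min(k,\rho(k)).
\]
Choose $k_i$ with $\min(k_i,\rho(k_i))\geq4^i$, and a base point $x_0$. The map
\[
x\mapsto\bigoplus_{i\geq1}2^{-i}\big(\Phi_{k_i}(x)-\Phi_{k_i}(x_0)\big)
\]
is $5$-Lipschitz and sends points at distance at least $5k_i$ to points at distance at least $2^{i-1}$. It is therefore a coarse embedding.
\end{proof}

%---------------------------------------------------------

\end{document}
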